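\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\renewcommand{\thesubsection}{\thesection\kern0.08em\alph{subsection}}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
{\theorembodyfont{\normalfont}
\newtheorem{I}[Tm]{}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newtheorem{Dn}[Tm]{Definition}}
\newcommand\qed{\unskip\nobreak\quad\hbox{$\square$}\medbreak}
\newcommand\pf{\noindent{\bfseries Proof.}\ \ }
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bfseries\large Faithful representations of crossed products,\\[3pt]
spectra of weighted shifts and cycles}
\end{center}
\begin{center}
Claude\\
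Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Property (*) for a crossed product is shown to be equivalent to the
circular symmetry of the spectra of weighted shifts. The systems for
which it holds automatically are determined. Both results apply to
arbitrary transfer operators and $C^*$-correspondences.
\end{quote}

\tableofcontents

\section{Introduction}

A crossed product is defined by a universal property, whereas in
applications one meets concrete operators satisfying its relations. One
then needs to know whether they generate a faithful copy of it. For the
crossed product ${\cal A}\times_\delta\Z$ by an endomorphism with a
complete transfer operator, A.\,B.\ Antonevich, V.\,I.\ Bakhtin and
A.\,V.\ Lebedev \cite[Theorem 3.6]{ABL} proved that this happens exactly
when {\em property} (*) holds, that is, when
\[
\|a_0\|\le\|U^{*N}a_{-N}+\dots+a_0+\dots+a_NU^N\|
\]
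for all $N$ and all coefficients. Their criterion also covers Exel's
crossed product \cite{Exel}, after enlarging the coefficient algebra,
provided that all ${\cal L}^n(1)$ are projections
\cite[Theorem 4.17]{ABL}. Criteria of the same type are now known for
arbitrary endomorphisms \cite{KL} and for the relative Cuntz--Pimsner
algebras of $C^*$-correspondences (see \cite{CKO}), which include all
these constructions. Two questions remain. How much of (*) has to be
verified? And when is there nothing to verify?

We answer the first question in Theorem \ref{spectral}. {\em Property
\emph{(*)} holds iff the spectral radius of every weighted shift $aU$
belongs to its spectrum.} An equivalent condition is that $\|1+zaU\|$
does not depend on $z\in\T$. Thus only the first power of $U$ matters,
and the same is true for every $C^*$-correspondence. The necessity of
circular symmetry is well known (see, for example,
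\cite[Corollary 5.6]{BK}); the point is its sufficiency. The closest
earlier result is W.\ Szyma\'nski's theorem \cite{Sz} for graph algebras,
in which each loop without entrances must have full spectrum.

The second question asks for the exact scope of the Cuntz--Krieger
uniqueness theorem. It was answered for topological graphs by T.\ Katsura
\cite{Ka1}, and for correspondences satisfying a liminality assumption by
T.\,M.\ Carlsen, B.\,K.\ Kwa\'sniewski and E.\ Ortega \cite{CKO}. For
general correspondences M.\ Ery\"uzl\"u Paulovicks and M.\ Tomforde
\cite{ET} gave a sufficient condition and posed the problem of finding a
necessary and sufficient one. Recently Kwa\'sniewski and R.\ Meyer
\cite{KM2}, using work of S.\ Geffen and D.\ Ursu \cite{GU}, gave such a
condition in terms of the fixed point algebra of the gauge action. This
settles the case of Hilbert bimodules, and in particular of
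${\cal A}\times_\delta\Z$. In general, however, the fixed point algebra is
an inductive limit much larger than the initial algebra.

Theorem \ref{unique} solves the problem in terms of the initial data, with
no hypotheses. {\em The only obstruction is an invariant ideal on which the
correspondence is invertible and has a power violating Kishimoto's
condition.} We call such an ideal a cycle. For separable or Type I
coefficients the absence of cycles turns out to be the topological
freeness of the dual graph. We also obtain a simplicity criterion for all
Cuntz--Pimsner algebras. The earlier criteria of J.\ Schweizer \cite{Sch}
and of M.\ Mukohara and Y.\ Suzuki \cite{MS} assume, among other things, a
full correspondence with injective left action over a unital, respectively
$\sigma$-unital, algebra.

Section \ref{prelim} fixes the setting and introduces cycles. The two main
theorems are proved in Section \ref{faithful}. Section \ref{top} deals with
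topological freeness and simplicity. In Section \ref{various} the results
are written out for the crossed products of \cite{ABL} and \cite{Exel}, and
Section \ref{inter} compares the conditions that have appeared.

\section{Coefficient algebras, correspondences, cycles}\label{prelim}

Ideals are closed and two-sided. A product of subsets of a $C^*$-algebra
denotes the closed linear span of the products. We write $\sigma$ for the
spectrum and $r$ for the spectral radius.

\begin{I}\label{setting}
Throughout, $B\ne0$ is a $C^*$-algebra with a continuous action $\gamma$ of
the circle $\T$. The projection onto
$B_n=\{y:\gamma_z(y)=z^ny\text{ for all }z\}$ is
$E_n(y)=\int_\T\bar z^n\gamma_z(y)\,dz$, and $E_0$ is a faithful
conditional expectation. We assume that $B$ is generated by a
$C^*$-subalgebra $A\subset B_0$ and a closed subspace $X\subset B_1$ such
that
\[
AX\subset X,\qquad XA\subset X,\qquad X^*X\subset A.
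\]
Thus $X$ is a $C^*$-correspondence over $A$. Put $X^0=A$ and
\[
K_n=X^nX^{n*},\qquad A_n=K_0+\dots+K_n,\qquad J=A\cap K_1.
\]
Then $X^n$ is the $n$-th tensor power of $X$, and $K_n$ is the algebra of
compact operators on it. Further, $A_n$ is a $C^*$-algebra in which $K_n$
is an ideal, $\bigcup A_n$ is dense in $B_0$, and $B_n=X^nB_0$ for $n\ge0$.
An approximate unit of $K_1$ is a left approximate unit for each $X^n$,
$n\ge1$. Hence $A\cap K_n\subset J$ for $n\ge1$.

Every $C^*$-correspondence arises in this way. If $J$ is any ideal in
Katsura's ideal $J_X$, the relative Cuntz--Pimsner algebra
$B={\cal O}(J,X)$ with its gauge action is of the above form, and
$A\cap K_1=J$ (see \cite{Ka2,CKO}). The Cuntz--Pimsner algebra is
${\cal O}_X={\cal O}(J_X,X)$.

A representation $\Psi$ of $B$ will be called {\em admissible} if it is
injective on $A+K_1$. In the terminology of \cite{CKO} this means that
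$\Psi$ is injective on $A$ and has ideal of covariance $J$. We say that
$\Psi$ has {\em property} (*) if $\|\Psi(E_0(y))\|\le\|\Psi(y)\|$ for all
$y\in B$.
\end{I}

The next fact is standard.

\begin{La}\label{core}
An admissible representation is injective on $B_0$.
\end{La}
\pf Let $N$ be its kernel. It suffices to show by induction that
$N\cap A_k=0$. Let $k\ge2$ and $0\le y\in N\cap A_k$. Then
$X^*yX\subset N\cap A_{k-1}=0$, so $yK_1=0$. Write $y=a+t$ with $a\in A$
and $t\in K_1+\dots+K_k$. For an approximate unit $e_i$ of $K_1$ we have
$t=\lim te_i=-\lim ae_i\in K_1$. So $y\in N\cap A_1=0$. \qed

\begin{I}
For a nonzero hereditary $C^*$-subalgebra $D\subset A$, let $D_1^+$ be the
set of its positive elements of norm one. We call $e\in D_1^+$ {\em flat} if
the hereditary subalgebra
\[
D(e)=\{a\in A: ae=ea=a\}\subset D
\]
is nonzero. Flat elements are dense in $D_1^+$, since $\min(sd,1)$ is flat
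for $d\in D_1^+$ and $s>1$. For an ideal $L$ of $A$ we put
$\tau(L)=X^*LX$.
\end{I}

\begin{Dn}\label{cycle}
A nonzero ideal $I$ of $A$ is {\em reversible} if $Y=IX$ satisfies
$YY^*=Y^*Y=I$. It is a {\em cycle} (of order $n\ge1$) if, in addition, there
are $w\in Y^n$ and a nonzero hereditary subalgebra $D\subset I$ such that
\begin{equation}\label{kish}
\inf\{\|dwd\|:d\in D_1^+\}>0.
\end{equation}
\end{Dn}

Both notions depend only on $(A,X,J)$. Reversibility means that
$I\subset J$, $\tau(I)=I$, and the left action maps $I$ onto the compact
operators on $IX$. Inequality \eqref{kish} says that the bimodule $Y^n$
violates Kishimoto's condition \cite{Ki,KM1}. For a reversible ideal we have
\begin{equation}\label{hered}
Y=YI,\qquad Y^n=IX^n,\qquad IB_0I=I,\qquad IB_nI=Y^n.
\end{equation}

\begin{I}\label{exact}
An {\em exact cycle} is a nonzero ideal $I\subset J$ such that
$\tau(I)\subset I$ and $(IX)^n\cong I$ as correspondences for some $n\ge1$.
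In \cite{CKO} a correspondence without exact cycles is called $J$-acyclic.

Every exact cycle is a cycle. Indeed, $Y=IX$ satisfies $Y=YI$, and
$I\subset K_1$ gives $I\subset YY^*\subset\dots\subset Y^nY^{n*}$. The last
algebra equals $I$, because $Y^n\cong I$. Also
$I=\tau^n(I)\subset\tau(I)\subset I$. Finally, \eqref{kish} holds on $D(e)$
if $w$ corresponds to a flat element $e\in I$.
\end{I}

We regard the biduals of subspaces of $B$ as their weak closures in
$B^{**}$. The support $p_\omega$ of a pure state $\omega$ of a hereditary
subalgebra of $A$ is a minimal projection of $A^{**}$.

\begin{La}\label{local}
If $\omega$ is a pure state of a hereditary subalgebra $D\subset A$ and
$y\in B+\C1$, then
\[
\|p_\omega yp_\omega\|=\inf\{\|dyd\|:d\in D_1^+,\ \omega(d)=1\}.
\]
\end{La}
\pf Put $p=p_\omega$. The inequality $\le$ follows from $pd=p$. By excision
\cite[Proposition 2.2]{AAP} there is a net $d_i\in D_1^+$ with
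$\omega(d_i)=1$ which decreases to $p$. For a decreasing net of continuous
functions on a compact space, the maxima converge to the maximum of the
limit. We apply this first to all states of $B+\C1$, and then to the states
equal to $1$ on every $d_i$. This gives
\[
\inf_j\inf_i\|d_i^{1/2}yd_j^{1/2}\|^2=\inf_j\|pyd_jy^*p\|=\|pyp\|^2.
\]
Finally, $\|d_kyd_k\|\le\|d_i^{1/2}yd_j^{1/2}\|$ for $k\ge i,j$. \qed

For a representation $\rho$ of $A$ we denote by $X^n\otimes\rho$ the induced
representation of $A+K_n$ on $X^n\otimes_\rho H_\rho$. The use of numerical
ranges in the next lemma goes back to Kishimoto \cite{Ki}.

\begin{La}\label{range}
Let $w\in X^n$, $\|w\|\le1$, and suppose that $\|dwd\|\ge c>0$ for all
$d\in D_1^+$. Let $\rho$ be an irreducible representation of $A$ with
$\rho(D)\ne0$. Then $\rho$ is contained in $X^n\otimes\rho$. If it is
contained exactly once, the isometric intertwiner $V$ can be chosen so that
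\[
\|w\otimes\zeta-V\zeta\|\le\sqrt{2-2c}\,\|\zeta\|,\qquad
\zeta\in\overline{\rho(D)H_\rho}.
\]
\end{La}
\pf A unit vector $\zeta\in\overline{\rho(D)H_\rho}$ defines a pure state
$\omega$ of $D$. For $p=p_\omega$, Lemma \ref{local} gives
\[
c^2\le\|pwp\|^2=\omega(w^*pw)=\|p(w\otimes\zeta)\|^2.
\]
In any representation of $A$, the range of $p$ consists of the images of
$\zeta$ under intertwiners from $\rho$. This proves the first claim. In the
case of multiplicity one it also gives
$|\langle w\otimes\zeta,V\zeta\rangle|\ge c$. As $\zeta$ varies, these
scalar products fill the numerical range of an operator, which is convex.
After multiplying $V$ by a scalar we therefore have
$\re\langle w\otimes\zeta,V\zeta\rangle\ge c$ for all such $\zeta$, and the
estimate follows. \qed

\begin{La}\label{periodic}
Let $I$ be reversible and $Y=IX$. Let $\rho$ be an irreducible
representation of $A$ with $\rho(I)\ne0$ which is contained in
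$X^n\otimes\rho$. Then there are a divisor $m$ of $n$ and an irreducible
representation $\pi$ of $B$ such that
\[
\overline{\pi(I)H_\pi}=\bigoplus_{j\in\Z/m}H_j,\qquad
\overline{\pi(Y)H_j}=H_{j+1},
\]
where the $H_j$ are pairwise inequivalent irreducible $I$-modules and
$H_0\cong H_\rho$.
\end{La}
\pf The part of $X^j\otimes\rho$ on which $I$ acts non-degenerately is
$H_j=Y^j\otimes_\rho H_\rho$. Induction by the equivalence bimodule $Y$ is a
bijection of the spectrum $\widehat I$. So the $H_j$ are irreducible and
$H_n\cong H_0$. Let $m$ be the least period, and identify $H_m$ with $H_0$
by a unitary intertwiner. Letting $y\in Y$ act by
$\zeta\mapsto y\otimes\zeta$, we get an irreducible covariant representation
of the bimodule $Y$ on $H_0\oplus\dots\oplus H_{m-1}$.

The algebra $IBI$ is generated by its spectral subspaces $I$ and $Y$. By
\cite[Theorem 3.1]{AEE} it is therefore universal for the covariant
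representations of $Y$. Since $IBI$ is hereditary in $B$, our representation
is the essential part of the restriction to $IBI$ of an irreducible
representation of $B$. \qed

\section{Faithful representations of the crossed product}\label{faithful}

The main step is to produce a cycle from an ideal of $B$ that misses $B_0$.
We first show that an approximate cycle, with a fixed error, already gives a
true one. An argument with Riesz's lemma like the one in Step 1 below occurs,
for corners by projections, in \cite[Section 3]{MS}.

We shall often use that a $^*$-homomorphism of norm less than $1$ is zero.
Consequently, a $C^*$-subalgebra lies in an ideal as soon as its unit ball
is within a distance $c<1$ of that ideal.

\begin{La}\label{rigid}
Let $D\subset A$ be a nonzero hereditary subalgebra, $n\ge1$, $w\in X^n$ and
$\|w\|\le1$. Suppose that, with $\kappa=1/8$ and for all $d\in D$,
\begin{equation}\label{approx}
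\|dw-wd\|,\ \ \|(1-w^*w)d\|,\ \ \|(1-ww^*)d\|\ \le\ \kappa\|d\|.
\end{equation}
Then there is a cycle $I$ of order $n$ with $D\subset I\subset BDB$.
\end{La}
\pf By means of an approximate unit of $D$, the last inequality extends to
$\|(1-ww^*)t\|\le\kappa\|t\|$ for $t\in DB$. Put $I_0=ADA$.

\smallbreak
{\em Step 1: $I_0\subset K_n$ and $I_0K_nI_0=I_0$.} Since $ww^*d\in K_n$ and
$K_n$ is an ideal of $A_n$, we have $D\subset K_n$. Hence $D\subset DK_nD$.
Let $t\in DK_nD$, $\|t\|\le1$. Then $a=w^*tw\in A$ and
$\|t-waw^*\|\le2\kappa$. If $e$ runs through an approximate unit of $D$,
then $\|eae-w^*etew\|\le2\kappa$, and so $\limsup\|eae-a\|\le2\kappa$. Also
$d=eae$ lies in $D$, and $\|wdw^*-d\|\le2\kappa$. Therefore
$\dist(t,D)\le6\kappa<1$. By Riesz's lemma $DK_nD=D$, and the claim follows.

\smallbreak
{\em Step 2: $\tau^n(L)=L$ for every ideal $L\subset I_0$.} The algebra
$C=D\cap L$ generates $L$. Hence $\tau^n(L)=F^*F$, where $F=CX^n$. For
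$d\in C$ we have $\|w^*dw-d\|\le2\kappa\|d\|$. So $C\subset\tau^n(L)$, and
$L\subset\tau^n(L)$.

Conversely, let $x\in F$, and let $e$ run through an approximate unit of $C$.
Then $w^*ex\to w^*x$, $\|w^*ex-ew^*x\|\le\kappa\|x\|$ and $ew^*x\in L$. So in
$A/L$ we have
\[
\|x^*x+L\|\le\|x^*(1-ww^*)x\|+\|w^*x+L\|^2\le(\kappa+\kappa^2)\|x\|^2.
\]
Suppose that $x^*x\notin L$. Scale $x$ so that $\|x^*x+L\|=1$, and replace it
by $xg(x^*x)$, where $g(s)=\min(1,s^{-1/2})$. Then $\|x\|=\|x^*x+L\|=1$, a
contradiction. By polarization $F^*F\subset L$.

\smallbreak
{\em Step 3: construction of $I$.} Put $I_j=\tau^j(I_0)$, $j\in\Z/n$. Let
$0\le j<n$. Since $I_0\subset K_n$, we have
$I_j\subset A\cap K_{n-j}\subset K_1$. Since $K_n$ is an ideal of $A_n$, Step
1 gives $I_0K_{j+1}I_0\subset I_0$. Therefore
\[
I_j\subset I_jK_1I_j\subset X^{j*}I_0K_{j+1}I_0X^j\subset I_j.
\]
Thus $Y_j=I_jX$ is an $I_j$--$I_{j+1}$ equivalence bimodule. By the Rieffel
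correspondence, $\tau$ maps the ideals of $I_j$ bijectively onto those of
$I_{j+1}$, and $LX=Y_j\tau(L)$ for every ideal $L\subset I_j$. By Step 2,
$\tau^n$ fixes all ideals of every $I_j$.

Now let $L=I_i\cap I_j$ and $L'=I_{i+1}\cap I_{j+1}$. Then
$\tau(L)\subset L'$ and $\tau^{n-1}(L')\subset L$, whence $\tau(L)=L'$. It
follows that
\[
Y_iY_j^*=(Y_iL')(Y_jL')^*=LK_1L\subset I_i.
\]
So $I=I_0+\dots+I_{n-1}$ is reversible, and $D\subset I\subset BDB$. Finally,
take a flat $e\in D$. Then $ew\in IX^n$, and for $d\in D(e)_1^+$ we have
$\|d(ew)d\|=\|dwd\|\ge\|w^*wd^2\|-\kappa\ge1-2\kappa$. \qed

Next we examine how $\gamma$ moves an ideal that misses $B_0$. The lemma is
a quantitative form of an idea from the Olesen--Pedersen theory of the
Connes spectrum \cite{OP}.

\begin{La}\label{baire}
Let $N\ne0$ be an ideal of $B$ with $N\cap B_0=0$. There are $n\ge1$,
$\theta\in(0,1]$ and nonzero ideals $M_\eps$, $0<\eps\le1$, which decrease as
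$\eps$ decreases, such that

\smallskip
$(a)$\ \ if $M_\eps\gamma_z(M_\eps)\ne0$, then $|z^n-1|<\eps$;

\smallskip
$(b)$\ \ if $|z^n-1|<\theta$, then $\gamma_z(M_\eps)\subset N$.
\end{La}
\pf Fix $0\ne y\in N$. For $P\in\Prim B$ put $h_P(z)=\|\gamma_z(y)+P\|$.
These functions on $\T$ are equicontinuous. For fixed $z$ the function
$P\mapsto h_P(z)$ is lower semicontinuous on the Baire space $\Prim B$
\cite[3.3.2, 3.4.13]{Dix}, so it is continuous at the points of a residual
set. Using a countable dense set of $z$, we find $P_0$ with $y\notin P_0$ at
which the map $P\mapsto h_P\in C(\T)$ is norm continuous. Put $h=h_{P_0}$.
For $\eta>0$ let $M(\eta)\ne0$ be the ideal corresponding to the interior of
$\{P:\|h_P-h\|<\eta\}$.

Suppose that $h(z)\ge\eta$. If $M(\eta)\not\subset P$, then $h_P(z)>0$, and
so $\gamma_z(N)\not\subset P$. Hence
\begin{equation}\label{inside}
h(z)\ge\eta\quad\Longrightarrow\quad\gamma_{\bar z}(M(\eta))\subset N.
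\end{equation}
If $h$ were constant, this would give
$0\ne E_0(M(h(1)))\subset N\cap B_0$. So the rotations that preserve $h$ form
the group of $n$-th roots of unity for some $n\ge1$. Choose $\theta$ so that
$h(z)>h(1)/2$ whenever $|z^n-1|<\theta$. Put $M_\eps=M(\eta)$, where
\[
2\eta=\min\Bigl(h(1),\ \min_{|z^n-1|\ge\eps}\|h(z\,\cdot)-h\|\Bigr)>0.
\]
Then (b) follows from \eqref{inside}. If $M_\eps\gamma_z(M_\eps)\ne0$, there
is $P$ such that neither $P$ nor $\gamma_z^{-1}(P)$ contains $M_\eps$. Since
$h_{\gamma_z^{-1}(P)}=h_P(z\,\cdot)$, we get $\|h(z\,\cdot)-h\|<2\eta$. This
gives (a). \qed

In the next proposition and in its applications, $B$ acts on the direct sum
$\bigoplus_{\pi\in\widehat B}H_\pi$ of its irreducible representations.

\begin{Pn}\label{key}
Let $N$, $n$, $\theta$ be as in Lemma \ref{baire}, and let $0<\eps\le1/128$.
There are a unitary $u=\bigoplus\lambda_\pi1_{H_\pi}$, $\lambda_\pi\in\T$, a
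$\gamma$-invariant ideal $G$ of $B$, and a cycle $I\subset G$ of order $n$
such that

\smallskip
$(i)$\ \ $|\lambda_\pi-1|\ge\theta$ whenever $\pi(N)=0$;

\smallskip
$(ii)$\ \ $\dist(ug,B_n)\le\eps\|g\|$ for $g\in G\cap B_0$;

\smallskip
$(iii)$\ \ $\dist(u^*y,I)\le\eps\|y\|$ for $y\in IX^n$.
\end{Pn}
\pf Put $M=M_\eps$. Let $G$ be the closed span of all $\gamma_z(M)$, and let
$G_0=G\cap B_0=\overline{E_0(M)}$. For $\pi\in\widehat B$ put
$T_\pi=\{z:\pi(\gamma_z(M))\ne0\}$. Set $\lambda_\pi=\bar z^n$ for some
$z\in T_\pi$, and $\lambda_\pi=-1$ if $T_\pi$ is empty. Then (b) gives (i).
Since $\ker\pi$ is prime, (a) gives $|\bar z^n-\lambda_\pi|<\eps$ for {\em
all} $z\in T_\pi$. For $0\le y\in M$ we have
\[
\pi(E_n(y))-\lambda_\pi\pi(E_0(y))
=\int_\T(\bar z^n-\lambda_\pi)\,\pi(\gamma_z(y))\,dz.
\]
So the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
\|E_n(y)-uE_0(y)\|\le\eps\|E_0(y)\|.
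\end{equation}
It suffices to prove (ii) for $g=E_0(y)$ with $y\in M$. Put
$b=E_0(yy^*)\ge gg^*$ and $y_s=(s+b)^{-1/2}yy^*(s+b)^{-1/2}\in M$ for $s>0$.
Then $E_0(y_s)=b(s+b)^{-1}$ is a contraction, and $E_0(y_s)g\to g$ as
$s\to0$. Applying \eqref{CS} to $y_s$ and multiplying by $g$, we obtain (ii).

\smallbreak
We now descend from $B_0$ to $A$. If $g\in G_0$, $\|g\|\le1$, $v\in B_n$ and
$\|v-ug\|<2\eps$, then $\|gg^*-vv^*\|<5\eps$. So $G_0$ lies in the ideal
$B_nB_n^*$ of $B_0$. Hence $G=G_0G\subset X^nG\subset G$, and by iteration
\begin{equation}\label{GXG}
G=X^kG,\qquad k\ge1.
\end{equation}
Since $G_0\ne0$, some $G\cap A_k$ contains a nonzero positive element $g$. By
\eqref{GXG} we have $gX^k\ne0$, so $0\ne X^{k*}gX^k\subset G\cap A$. Again by
\eqref{GXG}, the $C^*$-algebra $G\cap A$ acts faithfully, and hence
isometrically, on every $X^k$.

Take a positive $a\in G\cap A$ of norm one. By (ii) there are $k$ and
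$v\in X^nA_k$ with $\|v-ua\|<2\eps$. Choose $\xi\in X^k$, $\|\xi\|\le1$, such
that $a'=\xi^*a\xi$ has norm greater than $1/2$. Then $v'=\xi^*v\xi$ lies in
$X^n$. Since $u$ commutes with $\xi$, we have $\|v'-ua'\|<2\eps$. With
$f(s)=\min(2,1/s)$ put
\[
e=a'f(a'),\qquad w=(1+4\eps)^{-1}v'f(a').
\]
Then $e\in G\cap A$ is flat, $w\in X^n$, $\|w\|\le1$ and $\|w-ue\|\le8\eps$.
So \eqref{approx} holds on $D(e)$, because $16\eps\le1/8$. Lemma \ref{rigid}
gives a cycle $I\subset G$ of order $n$.

Finally, let $y\in IX^n$, and let $g$ run through an approximate unit of $I$.
For $v\in B_n$ we have $gv^*y\in IB_0I=I$ and
$\|u^*g^2y-gv^*y\|\le\|ug-v\|\,\|y\|$. So (iii) follows from (ii). \qed

We can now replace property (*) by a condition on $X$ alone.

\begin{Tm}\label{spectral}
For an admissible representation $\Psi$ of $B$ the following are equivalent:

\smallskip
$(i)$\ \ $\Psi$ is faithful;

\smallskip
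$(ii)$\ \ $\Psi$ has property \emph{(*)};

\smallskip
$(iii)$\ \ $\sigma(\Psi(x))$ is invariant under rotations for every $x\in X$;

\smallskip
$(iv)$\ \ $r(\Psi(x))\in\sigma(\Psi(x))$ for every $x\in X$;

\smallskip
$(v)$\ \ $\|1+z\Psi(x)\|$ does not depend on $z\in\T$, for every $x\in X$;

\smallskip
$(vi)$\ \ $1\in\sigma(\Psi(x))$ whenever $I$ is a cycle, $x\in IX$ and
$\|x\|=r(x)=1$.
\end{Tm}
\pf The equivalence of (i) and (ii) is the known criterion. It follows from
Lemma \ref{core} and the faithfulness of $E_0$. If $\Psi$ is faithful, then
$\gamma$ acts on $\Psi(B)+\C1$, which gives (iii) and (v). Since
$x^{k*}x^k\in A$, the elements $x$ and $\Psi(x)$ have the same norm and the
same spectral radius. So (iii)$\Rightarrow$(iv)$\Rightarrow$(vi). A
contraction $T$ satisfies $\|1+zT\|=2$ iff $\bar z\in\sigma(T)$, so
(v)$\Rightarrow$(vi).

Suppose now that $N=\ker\Psi\ne0$. We show that (vi) fails. By Lemma
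\ref{core}, Proposition \ref{key} applies to $N$, and we use it with
$4\eps<\theta$. Put $Y=IX$. By Lemma \ref{range} there is a representation
$\rho$ to which Lemma \ref{periodic} applies. Let $\pi$ and $H_j$ be given by
that lemma, and put $\lambda=\lambda_\pi$. Choose unit vectors
$\zeta_j\in H_j$, and put $\zeta=\sum\zeta_j$.

The linking algebra
$\bigl(\begin{smallmatrix}I&Y\\Y^*&I\end{smallmatrix}\bigr)$ acts on the
spaces $H_{j+1}\oplus H_j$ by pairwise inequivalent irreducible
representations. By Kadison's transitivity theorem \cite[2.8]{Dix} it
contains a self-adjoint element that interchanges $(\zeta_{j+1},0)$ and
$(0,\zeta_j)$ for every $j$. By functional calculus we may take this element
to be a contraction. Its corner $x\in Y$ satisfies
\[
\|x\|\le1,\qquad\pi(x)\zeta_j=\zeta_{j+1}.
\]
Choose $c\in I$ with $\|u^*x^n-c\|<2\eps$. Since $\pi(x^n)\zeta_j=\zeta_j$,
the vectors $\pi(c)\zeta_j-\bar\lambda\zeta_j\in H_j$ have norm less than
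$2\eps$. By transitivity they equal $\pi(c')\zeta_j$ for some $c'\in I$ with
$\|c'\|<2\eps$. After replacing $c$ by $c-c'$ we have
\begin{equation}\label{cx}
\|u^*x^n-c\|<4\eps,\qquad\pi(c)\zeta=\bar\lambda\zeta.
\end{equation}
Put $t=(c-\bar\lambda)^*(c-\bar\lambda)$ and $x'=x(1+t)^{-1}\in Y$. Then
$\|x'\|\le1$ and $\pi(x')\zeta=\zeta$, so $\|x'\|=r(x')=1$.

Choose $\mu\in\T$ with $\mu^n=\bar\lambda$, and assume that
$\mu\in\sigma(\Psi(x'))$. The algebra $B/N$ is faithfully represented on the
sum of those irreducible representations that vanish on $N$. As $\mu$ is a
boundary point of the spectrum, this space contains unit vectors $\xi_k$ with
$(x'-\mu)\xi_k\to0$. Then $\|(1+t)^{-1}\xi_k\|\to1$, which forces
$t\xi_k\to0$. Consequently $(c-\bar\lambda)\xi_k\to0$ and
$(x-\mu)\xi_k\to0$. Therefore
\[
(u^*x^n-c)\xi_k-\bar\lambda(u^*-1)\xi_k\to0.
\]
By Proposition \ref{key}(i) we have $\|(u^*-1)\xi_k\|\ge\theta>4\eps$, which
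contradicts \eqref{cx}. Thus $\bar\mu x'$ violates (vi). \qed

In the absence of cycles, condition (vi) is void. The next theorem shows
that every cycle is a real obstruction.

\begin{Tm}\label{unique}
The following are equivalent:

\smallskip
$(i)$\ \ every admissible representation of $B$ is faithful;

\smallskip
$(ii)$\ \ every nonzero ideal of $B$ has nonzero intersection with $B_0$;

\smallskip
$(iii)$\ \ $A$ contains no cycles.
\end{Tm}
\pf The equivalence of (i) and (ii) follows from Lemma \ref{core}, and
(iii)$\Rightarrow$(ii) from Proposition \ref{key}.

Let $I$ be a cycle of order $n$, with $w$ and $D$ as in \eqref{kish}. Choose
a flat $e\in D_1^+$ at which the infimum in \eqref{kish} is almost attained.
Replace $w$ by $ewe/\|ewe\|$ and $D$ by $D(e)$. In this way we may assume that
\[
\|w\|=1,\qquad\|dwd\|\ge1-\frac1{8n^4}\quad\text{for all }d\in D_1^+.
\]
For each $\rho\in\widehat A$ with $\rho(D)\ne0$, Lemmas \ref{range} and
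\ref{periodic} give a representation $\pi$ and at most $n$ spaces $H_j$, each
invariant under $\pi(w)$. The $I$-essential part of $X^n\otimes H_j$ is
$Y^n\otimes H_j$, and the map $y\otimes\zeta\mapsto\pi(y)\zeta$ identifies it
with $H_j$. So Lemma \ref{range} gives numbers $\lambda_j\in\T$ with
\begin{equation}\label{scalar}
\|\pi(w)\zeta-\lambda_j\zeta\|\le\frac{\|\zeta\|}{2n^2},\qquad
\zeta\in\overline{\pi(D)H_j}.
\end{equation}
Replacing $\pi$ by $\pi\circ\gamma_z$ multiplies all $\lambda_j$ by $z^n$ and
does not change $\pi|_A$.

Fix $d\in D_1^+$, and put $y=\re(dwd)$ and $s=1-n^{-2}\ge0$. Take $\rho$ such
that $\rho(d)$ fixes a unit vector, and rotate $\pi$ so that $\lambda_0=1$.
Then \eqref{scalar} shows that $\pi(y)\not\le s$. Hence $b=(y-s)_+$ is a
nonzero element of $DBD$.

On the other hand, any $n$ points of $\T$ leave a gap of at least $1/n$ of
the circle. So for {\em each} $\rho$ we can rotate $\pi$ so that
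$\re\lambda_j\le1-2n^{-2}$ for all $j$. Then \eqref{scalar} gives
$\pi(y)\le s$, that is, $\pi(b)=0$. These rotated representations separate
the points of $D$. Therefore the nonzero ideal $N=BbB$ satisfies
$N\cap D=0$.

Suppose that $N\cap B_0\ne0$. This intersection generates a nonzero
$\gamma$-invariant ideal $G\subset N\subset BDB$, and so $G\cap DBD\ne0$.
Applying $E_0$, and using $DB_0D=D$ from \eqref{hered}, we get
$G\cap D\ne0$. This contradiction shows that (ii) fails. \qed

\section{Topological freeness and simplicity}\label{top}

\begin{I}
Following \cite{CKO}, where the Type I case is considered, we define the {\em
dual graph} of $X$. Its vertex set is $\widehat A$, and the number of edges
from $\rho$ to $\rho'$ is the multiplicity of $\rho'$ as a subrepresentation
of $X\otimes\rho$. Let $\Omega_n$ be the set of those $\rho_0\in\widehat J$
for which there are $\rho_1,\dots,\rho_n=\rho_0$ in $\widehat J$ such that each
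$\rho_j$, $j<n$, receives exactly one edge, and this edge comes from
$\rho_{j+1}$. The graph is {\em topologically free on $\widehat J$} if every
$\Omega_n$, $n\ge1$, has empty interior.
\end{I}

The three conditions below were shown to be equivalent in
\cite[Theorem 1.1]{CKO} when $\tau(J)$ is liminal.

\begin{Tm}\label{free}
Consider the following conditions:

\smallskip
$(i)$\ \ the dual graph is topologically free on $\widehat J$;

\smallskip
$(ii)$\ \ every admissible representation of $B$ is faithful;

\smallskip
$(iii)$\ \ $A$ contains no exact cycles.

\smallskip\noindent
Then $(i)\Rightarrow(ii)\Rightarrow(iii)$. If $J$ is separable, then
$(i)\Leftrightarrow(ii)$. If $J$ is of Type I, all three are equivalent.
\end{Tm}
\pf By Theorem \ref{unique}, (ii) means that there are no cycles. So
(ii)$\Rightarrow$(iii) by \ref{exact}. Let $I$ be a cycle, with $n$ and $D$ as
in \eqref{kish}. Since $IX$ is an equivalence bimodule, each vertex in
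$\widehat I$ receives exactly one edge, and this edge comes from $\widehat I$.
By Lemma \ref{range}, the open set $\{\rho:\rho(D)\ne0\}$ lies in $\Omega_n$.
Thus (i)$\Rightarrow$(ii).

Let $J$ be of Type I, and let $I$ be a cycle of order $n$. A Hilbert bimodule
over a Type I algebra that violates Kishimoto's condition is trivial over
some nonzero ideal \cite[Theorem 8.1]{KM1}. So $LY^n\cong L$ for a nonzero
ideal $L\subset I$. This property passes to smaller ideals and to
$\tau^j(L)$. Replace $L$ by a nonzero intersection of as many of the ideals
$\tau^j(L)$, $j\in\Z/n$, as possible. Then any two of its translates coincide
or are orthogonal, and their sum is an exact cycle. Thus
(iii)$\Rightarrow$(ii) in this case.

It remains to find a cycle when $J$ is separable or of Type I and
$\widehat L\subset\Omega_n$ for a nonzero ideal $L\subset J$. Put $Z=JXJ$,
$\eps=1/512$ and $\eta=\sqrt{2\eps}=1/16$.

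\smallbreak
{\em Step 1.} Let $\omega$ be a pure state of $L$, $p=p_\omega$, and let
$\rho_0,\dots,\rho_n$ be the corresponding vertices. We claim that
\begin{equation}\label{s}
ss^*=s^*s=p\quad\text{for some }s\in(Z^n)^{**}.
\end{equation}
Put $p_0=p$, and suppose that $p_j\in J^{**}\subset K_1^{**}$ is a minimal
projection of $A^{**}$ belonging to $\rho_j$. The irreducible representations
of $K_1$ are the nonzero $X\otimes\rho$, $\rho\in\widehat A$. The rank of
$p_j$ in $X\otimes\rho$ is the number of edges from $\rho$ to $\rho_j$. So the
pure state of $J$ defined by $p_j$ has only one pure extension to $K_1$. By the
Krein--Milman theorem it has only one extension, that is,
$p_jK_1^{**}p_j=\C p_j$.

Hence there is $s_j\in p_jX^{**}$ with $s_js_j^*=p_j$. The projection
$p_{j+1}=s_j^*s_j$ is minimal in $A^{**}$, since
$s_jA^{**}s_j^*\subset\C p_j$. If it belongs to $\rho$, then $p_j$ is nonzero
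in $X\otimes\rho$, so $\rho=\rho_{j+1}$. Finally, $p_n=vv^*$ and $p=v^*v$ for
some $v\in J^{**}$, and $s=s_0\cdots s_{n-1}v$ satisfies \eqref{s}.

Since $s^*K_n^{**}s\subset pA^{**}p$, it follows from \eqref{s} that
\begin{equation}\label{min}
pK_n^{**}p=\C p,\qquad\sup\{\|pwp\|:w\in Z^n,\ \|w\|\le1\}=1.
\end{equation}
In particular, $\rho_0$ occurs at most once in $X^n\otimes\rho_0$.

\smallbreak
{\em Step 2.} We claim that there are $w\in X^n$, $\|w\|\le1$, and a nonzero
hereditary $D\subset L$ with $\|dwd\|\ge1-\eps$ for all $d\in D_1^+$.

Let $J$ be separable. Then $J\subset SS^*$ for a countable set $S\subset X$,
so $Z\subset SJ$ is separable. Let $w_k$ be dense in the unit ball of $Z^n$. If
the claim fails, we can choose flat $e_k\in L$ with $e_{k+1}\in D(e_k)$ and
$\|e_kw_ke_k\|<1-\eps$. The states of $L$ equal to $1$ on all $e_k$ form a
nonempty compact face. A pure state in this face contradicts \eqref{min}.

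Let $J$ be of Type I. Then $L$ contains a nonzero commutative hereditary
subalgebra $C$. Fix a pure state of $C$ with support $p$. By \eqref{min}
there is a contraction $w\in CX^nC$ with $\|p(1-ww^*)p\|<\eps$. By Lemma
\ref{local}, $\|e(1-ww^*)e\|<\eps$ for some flat $e\in C$. Put $D=D(e)$. Take
any pure state of $D$, with $p'$ and $s'$ as in \eqref{s}. Then
$\|p'w\|^2>1-\eps$. Moreover $s'^*w\in p'C^{**}=\C p'$, so that
$p'w=s's'^*w=p'wp'$. Every $d\in D_1^+$ takes the value $1$ at some pure
state, and the claim follows.

\smallbreak
{\em Step 3.} Take a flat $e\in D$ and put $w'=we$. Let
$\rho\in\widehat A$. If $\rho(D)=0$, then $w'\otimes\zeta=0$ for all
$\zeta\in H_\rho$. Otherwise Lemma \ref{range} gives an isometric intertwiner
$V$ with
\[
\|w'\otimes\zeta-V\rho(e)\zeta\|\le\eta\|\zeta\|,\qquad\zeta\in H_\rho.
\]
Norms in $A$ and in $X^n$ are computed by these representations. Hence
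$\|w'^*w'-e^2\|\le2\eta$, and $\|dw'-w'd\|\le2\eta\|d\|$ for $d\in D(e)$.

Let $p$ be the support of a pure state of $D(e)$. By Lemma \ref{local},
$\|pw'p\|\ge1-\eps$. So \eqref{min} gives
$\|p(1-w'w'^*)p\|<2\eps=\eta^2$. By Lemma \ref{local} again, there is a flat
$e'\in D(e)$ with $\|e'(1-w'w'^*)e'\|<\eta^2$. Now $w'$ satisfies
\eqref{approx} on $D(e')$, and Lemma \ref{rigid} gives a cycle. \qed

For simplicity only exact cycles matter, whatever the algebra $A$ is. Recall
that $X$ is {\em minimal} if $0$ and $A$ are the only ideals $L$ with
$\tau(L)\subset L$ and $\{a\in J_X:X^*aX\subset L\}\subset L$. By
\cite[Theorem 8.6]{Ka2} this holds iff ${\cal O}_X$ has no nontrivial
gauge-invariant ideals.

\begin{Tm}\label{simple}
The algebra $B$ is simple iff it has no nontrivial $\gamma$-invariant ideals
and $A$ contains no exact cycles. In particular, for an arbitrary
$C^*$-correspondence $X$, the algebra ${\cal O}_X$ is simple iff $X$ is
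minimal and $J_X$-acyclic.
\end{Tm}
\pf Necessity follows from Theorem \ref{unique} and \ref{exact}. Conversely,
suppose that $B$ has no nontrivial invariant ideals, and let $N\ne0$ be a
proper ideal. Then $N\cap B_0=0$, and in Proposition \ref{key} we have $G=B$
for every $\eps$. So the sets $T_\pi$ in its proof are nonempty. They decrease
with $\eps$, and hence the corresponding unitaries satisfy
$\|u_\eps-u_{\eps'}\|\le\eps$ for $\eps'<\eps$. Their limit $u$ commutes with
$B$, and $uB_0\subset B_n$ by Proposition \ref{key}(ii).

Let $I$ be any of the cycles given by that proposition, and let $Y=IX$. Then
$uI\subset IB_nI=Y^n$ and $u^*Y^n=(uI)^*Y^n\subset I$. So $a\mapsto ua$ is an
isomorphism of $I$ onto $Y^n$, and $I$ is an exact cycle. \qed

\section{Various crossed products}\label{various}

\subsection{Endomorphisms with a complete transfer operator}

Let $\delta$ be an endomorphism of a unital $C^*$-algebra $\cal A$ with a
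complete transfer operator $\delta_*$. The crossed product
${\cal A}\times_\delta\Z$ of \cite{ABL} is the universal $C^*$-algebra
generated by $\cal A$ and a partial isometry $\hat U$ with
$\hat Ua\hat U^*=\delta(a)$ and $\hat U^*a\hat U=\delta_*(a)$. Theorem 3.6 of
\cite{ABL} can now be strengthened as follows.

\begin{Tm}\label{abl}
Let $\pi$ be a faithful non-degenerate representation of $\cal A$, and let $U$
satisfy $U\pi(a)U^*=\pi(\delta(a))$ and $U^*\pi(a)U=\pi(\delta_*(a))$. Then
the following are equivalent:

\smallskip
$(i)$\ \ the canonical map
${\cal A}\times_\delta\Z\to C^*(\pi({\cal A}),U)$ is an isomorphism;

\smallskip
$(ii)$\ \ $r(\pi(a)U)\in\sigma(\pi(a)U)$ for every $a\in\cal A$;

\smallskip
$(iii)$\ \ $\|1+z\pi(a)U\|=\|1+\pi(a)U\|$ for all $a\in\cal A$ and $z\in\T$.
\end{Tm}
\pf Take $A=\cal A$ and $X=\{a\hat U:a\in{\cal A}\}$. This space is closed,
because $\|a\hat U\|=\|a\delta(1)\|$. Here
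$K_1={\cal A}\delta(1){\cal A}\subset\cal A$, so the canonical map is
admissible. Apply Theorem \ref{spectral}. \qed

\begin{Rk}
Property (*) itself cannot be restricted to sums of bounded degree. For
${\cal A}=\C$, a unitary whose spectrum is the group of $(N+1)$-th roots of
unity satisfies (*) for all sums of degree at most $N$, but does not generate
the crossed product. Nor can the weights be omitted in Theorem \ref{abl}:
take ${\cal A}=\C^2$, $\delta=\mathrm{id}$, and let $U$ be the direct sum of
the bilateral shift and $1$.
\end{Rk}

\subsection{Exel's crossed product}

Let $\alpha$ be an endomorphism of a unital $C^*$-algebra, and let $\cal L$ be
{\em any} transfer operator for it. Let $A$ denote the image of this algebra
in Exel's crossed product $B$ \cite{Exel}, and let $S\in B$ be the canonical
generator. Thus $Sa=\alpha(a)S$ and $S^*aS={\cal L}(a)$. The defining
relations are invariant under $S\mapsto zS$, so we are in the setting of
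\ref{setting} with $X=\overline{AS}$. Condition (v) of Theorem \ref{spectral}
may be checked on a dense subspace. Theorems \ref{spectral} and \ref{unique}
therefore give the next result, in which the elements ${\cal L}^n(1)$ need
not be projections.

\begin{Tm}
A representation $\Psi$ of Exel's crossed product is faithful iff it is
injective on $A+ASS^*A$ and $\|1+z\Psi(aS)\|$ does not depend on $z\in\T$ for
any $a\in A$. The second requirement follows from the first for all $\Psi$
iff $A$ contains no cycles.
\end{Tm}

Here a cycle is a nonzero ideal $I$ with $\overline{{\cal L}(I)}=I=ISS^*I$
such that
\[
\inf\{\|d\,{\cal L}^n(a^*d^2a)\,d\|:d\in D_1^+\}>0
\]
for some $n\ge1$, $a\in I$ and nonzero hereditary $D\subset I$. This is
\eqref{kish} for $w=aS^n$, and such elements are dense in $Y^n$.

\section{Cycles, exact cycles, topological freeness (interrelations)}
\label{inter}

In Theorem \ref{unique} cycles cannot be replaced by exact cycles, even for
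an automorphism of a separable unital algebra. The phenomenon is that of
\cite[Example 2.14]{KM1}; we need it for all powers of the automorphism.

\begin{Ee}
Let $\cal K$ be the algebra of compact operators on $\ell^2$, and put
${\cal T}={\cal K}+\C1$ and ${\cal A}=\bigotimes_{k\ge1}{\cal T}$. Let $q$ be
a projection of infinite rank and corank, and put $u_k=\exp(i4^{-k}q)$. The
product $U=\bigotimes u_k$ converges in norm in $\bigotimes L(\ell^2)$. It
implements an automorphism $\delta$ of $\cal A$, and $\|1-U\|\le1/3$. So (*)
fails, and there is a cycle.

An exact cycle would be a nonzero ideal on which some $\delta^n$ is
implemented by a unitary multiplier. Every nonzero ideal contains
${\cal K}^{\otimes m}\otimes{\cal T}\otimes{\cal T}\otimes\cdots$ for some $m$.
Apply the character of $\cal T$ in all places after the $(m+1)$-th. We find
that $\mathrm{Ad}(u_1^n\otimes\dots\otimes u_{m+1}^n)$ is implemented by a
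multiplier of ${\cal K}^{\otimes m}\otimes\cal T$. This algebra acts
irreducibly, so $u_1^n\otimes\dots\otimes u_{m+1}^n$ is itself a multiplier.
Hence $u_{m+1}^n\in\cal T$, which is false. Thus there are no exact cycles.
\end{Ee}

\begin{I}{\bfseries Discussion.}\ \
Property (*) is automatic precisely when there are no cycles. When cycles are
present, it is decided by the spectra of the weighted shifts that they carry.
Exact cycles suffice for the question of simplicity and for Type I
coefficients, but not in general. Topological freeness of the dual graph
always excludes cycles. We have proved the converse only for $J$ separable or
of Type I, and we do not decide it for other $J$. Theorems \ref{spectral},
\ref{unique} and \ref{simple} do not depend on this converse.
\end{I}

\end{document}
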